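# The maximal rank of a closed 2-form on a parabolic nilradical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cagliero and del Barco determined which nilradicals 𝔫 of parabolic subalgebras of split real simple Lie algebras have 𝔫 or ℝ⊕𝔫 symplectic. We compute the exact maximal rank of a closed 2-form on the nilradical of every parabolic subalgebra of every semisimple Lie algebra in characteristic zero. As a consequence we classify the symplectic nilradicals for all real semisimple Lie algebras, split or not, allowing an arbitrary direct factor.

## 1. Introduction

All Lie algebras are finite dimensional over a field K of characteristic 0. A 2-form ω on a Lie algebra 𝔮 is *closed* if

$$\omega([x,y],z)+\omega([y,z],x)+\omega([z,x],y)=0\qquad(x,y,z\in\mathfrak q). \tag{1}$$

Let Z²(𝔮) be the space of closed 2-forms, and put

$$\delta(\mathfrak q)=\min_{\omega\in Z^2(\mathfrak q)}\dim\ker\omega,\qquad 
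\kappa(\mathfrak q)=\min_{\omega\in Z^2(\mathfrak q)}\dim\big(\ker\omega\cap[\mathfrak q,\mathfrak q]\big).$$

The maximal rank of a closed 2-form is dim 𝔮 − δ(𝔮). The algebra 𝔮 is *symplectic* when δ(𝔮)=0.

### Previous results

Del Barco [dB] classified the symplectic nilradicals of Borel subalgebras of the split classical algebras. Cagliero and del Barco [CB, Theorem 4.7] extended this to all parabolic subalgebras of split real simple Lie algebras, listing the nilradicals 𝔫 for which 𝔫 or ℝ⊕𝔫 can be symplectic. To my knowledge this is the best previous result on the problem.

Some parabolic nilradicals also belong to other families on which symplectic forms have been studied. These include algebras of Heisenberg type [DT, OS], graph algebras [PT, BTV] and quiver algebras [Z].

For *exact* 2-forms the minimal corank is the index of 𝔫. It is given by Joseph's formula in terms of the Kostant cascade ([J]; see [P2, §2]). Our main theorem solves the corresponding problem for closed forms.

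### The rank formula

Over an algebraic closure of K, a parabolic subalgebra of a semisimple Lie algebra 𝔤 is described by a *marked diagram* (Π,S). Here Π is the set of simple roots, numbered as in [B], and S⊂Π is the set of marked nodes. We regard B₂ as C₂ and D₃ as A₃.

For a root γ, let deg γ be the sum of its coefficients at the marked nodes. For i≥1 let 𝔤ᵢ be the span of the root vectors $e_\gamma$ with deg γ=i. The nilradical and its commutator ideal are

$$\mathfrak n=\bigoplus_{i\ge1}\mathfrak g_i,\qquad [\mathfrak n,\mathfrak n]=\bigoplus_{i\ge2}\mathfrak g_i .$$

The *depth* of a connected marked diagram is the degree of its highest root. Depth at most 1 means that the nilradical is abelian. Call a connected marked diagram *special* if it appears in the following table, which also assigns it a number c.

| Family | Type | Marked nodes | c |
|---|---|---|---|
| I | $A_{p+q}$, $p,q\ge1$ | $\alpha_p,\alpha_{p+1}$ | $\max(0,\ pq-p-q)$ |
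| II | $B_m$, $m\ge3$ | $\alpha_m$ | $m(m-3)/2$ |
| III | $C_{m+1}$, $m\ge1$ | $\alpha_m$ | $\max(0,\ m(m-3)/2)$ |
| IV | $C_{m+1}$, $m\ge1$ | $\alpha_m,\alpha_{m+1}$ | $m(m+1)/2-1$ |
| V | $G_2$ | $\alpha_1$ (short) | $1$ |

Call a connected marked diagram *terminal* if it is special or has depth at most 1. In the latter case put c=0.

A *reduction step* chooses a non-terminal component and deletes those of its nodes that are not orthogonal to its highest root. These are the nodes joined to the extra node of the extended Dynkin diagram. The remaining nodes keep their marks. On types, the steps are

$$A_\ell\to A_{\ell-2},\quad B_\ell\to A_1\times B_{\ell-2},\quad C_\ell\to C_{\ell-1},\quad D_\ell\to A_1\times D_{\ell-2},$$

$$E_6\to A_5,\quad E_7\to D_6,\quad E_8\to E_7,\quad F_4\to C_3,\quad G_2\to A_1 .$$

Repeat until every component is terminal. Let r be the number of steps and $\Pi_*\subset\Pi$ the final diagram. Different components do not interact, so neither r nor $\Pi_*$ depends on the order of the steps. For Σ⊂Π let ν(Σ) be the number of positive roots of the root system with base Σ.

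**Theorem A.** *Let 𝔫 be the nilradical of a parabolic subalgebra of a semisimple Lie algebra over K, with marked diagram (Π,S). Then*

$$\kappa(\mathfrak n)=r+\nu(\Pi\setminus S)-\nu(\Pi_*\setminus S)+\sum_{C}c(C), \tag{2}$$

*where C runs over the components of $\Pi_*$. For every m≥0, the maximal rank of a closed 2-form on $\mathfrak n\oplus K^m$ is*

$$2\left\lfloor\frac{\dim\mathfrak n+m-\kappa(\mathfrak n)}2\right\rfloor .$$

### Consequences

**Theorem B.** *Let 𝔫 be the nilradical of a parabolic subalgebra 𝔭 of a real semisimple Lie algebra 𝔤. Then κ(𝔫)=0 if and only if each simple ideal 𝔰 of 𝔤 satisfies one of the following.*

1. *𝔫∩𝔰 is abelian, possibly zero.*
2. *𝔰 is split, or is a complex simple algebra regarded as real, and 𝔭∩𝔰 has one of the marked diagrams*
   - $A_\ell$ (ℓ≥2) *with* $\{\alpha_1,\alpha_2\}$ *or* $\{\alpha_{\ell-1},\alpha_\ell\}$;
   - $A_4$ *with* $\{\alpha_2,\alpha_3\}$;
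   - $B_3$ *with* $\{\alpha_3\}$;
   - $C_\ell$ (ℓ=2,3,4) *with* $\{\alpha_{\ell-1}\}$;
   - $C_2$ *with* $\{\alpha_1,\alpha_2\}$.
3. *𝔰 is 𝔰𝔲(1,2) or 𝔰𝔭(1,2), and 𝔭∩𝔰 is a minimal parabolic subalgebra.*
4. *𝔰=𝔰𝔲(2,3), and 𝔭∩𝔰 is the stabilizer of an isotropic complex 2-plane.*

*For any real Lie algebra 𝔞, the sum 𝔫⊕𝔞 is symplectic if and only if it has even dimension, κ(𝔫)=0, and one of 𝔞 and ℝ⊕𝔞 is symplectic.*

Taking 𝔤 split simple and dim 𝔞≤1 recovers [CB, Theorem 4.7]. It also shows that the D₄ entry of that list does not occur; see the remark in §7.

**Corollary C.** *Let 𝔫 be as in Theorem B, and let X be a compact nilmanifold with Lie algebra 𝔫. There is a closed manifold M such that X×M carries a symplectic form, invariant or not, if and only if κ(𝔫)=0.*

**Corollary D.** *Suppose that 𝔤 is split and that all the numbers c(C) in (2) vanish. Then the least dimension of a symplectic Lie algebra containing 𝔫 is dim 𝔫+δ(𝔫). The condition on c holds for all Borel subalgebras, and for all parabolic subalgebras in types D, E₇ and E₈.*

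The proof uses Kostant's theorem on H²(𝔫) in the same way as [CB], and the Heisenberg decomposition underlying the cascade [J, K2]. The new steps are an exact recursion for κ (Proposition 3) and the computation of κ on all five special families (Proposition 4).

## 2. The invariant κ

**Lemma 1.** *For arbitrary Lie algebras the following hold.*

(a) *The forms attaining δ(𝔮), and those attaining κ(𝔮), make up nonempty Zariski open subsets of Z²(𝔮). Both numbers are unchanged by field extension.*

(b) *κ(𝔮₁⊕𝔮₂)=κ(𝔮₁)+κ(𝔮₂).*

(c) *δ(𝔮)−κ(𝔮)∈{0,1}. Hence the maximal rank of a closed 2-form on 𝔮 is 2⌊(dim 𝔮−κ(𝔮))/2⌋. In particular, 𝔮 is symplectic if and only if dim 𝔮 is even and κ(𝔮)=0.*

*Proof.* (a) The two minima are attained where the map x↦ω(x,·) has maximal rank on 𝔮 and on [𝔮,𝔮], respectively. These maps depend linearly on ω. Since K is infinite, their maximal ranks are determined by which minors are nonzero polynomials on Z²(𝔮). Forming Z² commutes with field extension, so (a) follows.

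(b) Let ω be closed on 𝔮=𝔮₁⊕𝔮₂, with restrictions ω₁ and ω₂. By (1), ω([𝔮₁,𝔮₁],𝔮₂)=0 and ω([𝔮₂,𝔮₂],𝔮₁)=0. Hence

$$\ker\omega\cap[\mathfrak q,\mathfrak q]=\bigoplus_{i=1,2}\ker\omega_i\cap[\mathfrak q_i,\mathfrak q_i].$$

Every pair of closed forms (ω₁,ω₂) arises in this way, which proves (b).

(c) By (a), some ω attains both minima. Suppose δ−κ≥2. Then there are x,y∈ker ω that are linearly independent modulo [𝔮,𝔮]. Choose λ,μ∈𝔮\* vanishing on [𝔮,𝔮] with (λ∧μ)(x,y)=1. The form λ∧μ is closed.

Let W be a complement of ker ω. On W⊕Kx⊕Ky, the determinant of ω+tλ∧μ is

$$t^2\det(\omega|_W)+O(t^3).$$

This is a nonzero polynomial in t, contradicting the maximality of the rank of ω. So δ−κ∈{0,1}. The remaining statements follow because ranks of 2-forms are even. ∎

Over an algebraically closed field, a parabolic nilradical is defined over ℚ by a Chevalley basis. By Lemma 1(a), it therefore suffices to prove (2) over ℂ.

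## 3. When the centre lies in every kernel

We use Kostant's theorem [K1, Theorem 5.14] in the following form. As a module over the Levi factor, H²(𝔫) is a direct sum of irreducible modules, each with highest weight $-(\alpha+s_\alpha\beta)$ for some α∈S and β∈Π∖{α}. See also [CB, Theorem 4.2].

The next lemma is the argument of [CB, Propositions 4.3–4.5], stated for all closed forms.

**Lemma 2.** *Let (Π,S) be connected and non-terminal, of depth k. Then $\mathfrak g_k\subset\ker\omega$ for every ω∈Z²(𝔫).*

*Proof.* Say that a 2-form has degree d if it vanishes on 𝔤ᵢ×𝔤ⱼ whenever i+j≠d. The homogeneous components of a closed form are closed. Exact forms have components only in degrees at most k.

Suppose $\omega(\mathfrak g_k,\mathfrak n)\neq0$. Then ω has a nonzero component of degree greater than k, and hence so does H²(𝔫). The grading is defined by a central element of the Levi factor, so each irreducible summand of H²(𝔫) is homogeneous. Kostant's theorem then gives α∈S and β∈Π∖{α} with $1+\deg(s_\alpha\beta)>k$.

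Write $s_\alpha\beta=\beta+a\alpha$ with a∈{0,1,2,3}, and write the highest root as $\theta=\sum_{\gamma\in\Pi}m_\gamma\gamma$. Each coefficient of the root β+aα is at most the corresponding coefficient of θ, while its degree is at least deg θ. So the two roots have the same coefficient at every marked node. All the $m_\gamma$ are positive, and therefore

$$S\subset\{\alpha,\beta\},\qquad a=m_\alpha\ge1,\qquad m_\beta=1\ \text{ if }\beta\in S .$$

In particular α and β are adjacent. There are three cases.

- **a=1.** Since k≥2, we have β∈S and $m_\alpha=m_\beta=1$. Two adjacent nodes with coefficient 1 occur only in type A. This is family I.
- **a=2.** Then α is the short root at a double bond. In F₄ that root has coefficient 4, which is excluded. In $B_m$ with m≥3 we have $m_\beta=2$, so S={α}, which is family II. Type C gives families III and IV.
- **a=3.** The type is G₂, α is short and $m_\beta=2$. So S={α}, which is family V.

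In every case the diagram is special, contrary to the hypothesis. ∎

## 4. The reduction step

**Proposition 3.** *Let (Π,S) be connected and non-terminal, with highest root θ. Let Π′ be the set of simple roots orthogonal to θ, and let 𝔫′ be the nilradical with marked diagram (Π′,S∩Π′). Then*

$$\kappa(\mathfrak n)=\kappa(\mathfrak n')+1+\nu(\Pi\setminus S)-\nu(\Pi'\setminus S).$$

*Proof.* Let k=deg θ≥2. For a positive root γ≠θ we have $\langle\gamma,\theta^\vee\rangle\in\{0,1\}$ [B, VI.1.8]. The roots orthogonal to θ form the root system with base Π′. Put

$$H=\{\gamma:\langle\gamma,\theta^\vee\rangle=1\}.$$

This set consists of positive roots, and $\gamma\mapsto\theta-\gamma=-s_\theta\gamma$ is an involution of H. Define

$$\mathfrak z=\operatorname{span}\{e_\gamma:\gamma\in H\cup\{\theta\},\ \deg\gamma=k\},$$

$$\mathfrak v=\operatorname{span}\{e_\gamma:\gamma\in H,\ 0<\deg\gamma<k\},\qquad \mathfrak h=\mathfrak z\oplus\mathfrak v .$$

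We record four facts.

(i) The subspace 𝔥 is the sum of the positive eigenspaces of $\operatorname{ad}\theta^\vee$ on 𝔫, and 𝔫′ is the zero eigenspace. So 𝔥 is an ideal and 𝔫=𝔥⋊𝔫′. Let π:𝔫→𝔫′ be the projection, which is a homomorphism.

(ii) We have $\mathfrak z\subset\mathfrak g_k\subset[\mathfrak n,\mathfrak n]$. By Lemma 2, 𝔷 lies in the kernel of every closed 2-form.

(iii) Let η(x,y) be the coefficient of $e_\theta$ in [x,y]. This form is exact. It pairs $e_\gamma$ nontrivially with $e_{\theta-\gamma}$ for γ∈H, and pairs no other root vectors. Both vectors lie in 𝔫 exactly when 0<deg γ<k. Hence η is nondegenerate on 𝔳 and has kernel 𝔷⊕𝔫′.

(iv) The involution of H exchanges degrees k and 0. The roots of degree 0 in H are the positive roots supported on Π∖S but not on Π′∖S. Hence

$$\dim\mathfrak z=1+\#\{\gamma\in H:\deg\gamma=0\}=1+\nu(\Pi\setminus S)-\nu(\Pi'\setminus S).$$

It remains to prove that κ(𝔫)=dim 𝔷+κ(𝔫′).

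*Upper bound.* Let ω′∈Z²(𝔫′) attain κ(𝔫′), and put $\omega=\eta+\pi^*\omega'$. By (iii), ker ω=𝔷⊕ker ω′. So π maps ker ω∩[𝔫,𝔫] into ker ω′∩[𝔫′,𝔫′], with kernel 𝔷. This gives κ(𝔫)≤dim 𝔷+κ(𝔫′).

*Lower bound.* Being nondegenerate on 𝔳 is an open condition on Z²(𝔫), and η satisfies it. By Lemma 1(a), we may choose ω that attains κ(𝔫) and is nondegenerate on 𝔳. Let 𝔪 be the ω-orthogonal space of 𝔳, so that 𝔫=𝔳⊕𝔪. By (ii), 𝔪 is also the orthogonal space of 𝔥, and 𝔪∩𝔥=𝔷.

As in symplectic reduction (see [BC]), the orthogonal space of an ideal is a subalgebra. Indeed, for x,y∈𝔪 and h∈𝔥,

$$\omega([x,y],h)=-\omega([y,h],x)-\omega([h,x],y)=0 .$$

Thus π restricts to a surjective homomorphism 𝔪→𝔫′ with kernel 𝔷. Since 𝔷⊂ker ω, the restriction of ω to 𝔪 descends to a closed form ω′ on 𝔫′.

Let x∈𝔪 satisfy π(x)∈ker ω′∩[𝔫′,𝔫′]. Then x is orthogonal to both 𝔪 and 𝔳, so x∈ker ω. Also x∈[𝔪,𝔪]+𝔷⊂[𝔫,𝔫]. These x form a space of dimension

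$$\dim\mathfrak z+\dim(\ker\omega'\cap[\mathfrak n',\mathfrak n'])\ \ge\ \dim\mathfrak z+\kappa(\mathfrak n').$$

Hence κ(𝔫)≥dim 𝔷+κ(𝔫′). ∎

## 5. The special diagrams

**Proposition 4.** *For every special diagram,*

$$\kappa(\mathfrak n)=\max\big(0,\ \dim[\mathfrak n,\mathfrak n]-\dim\mathfrak g_1\big)=c .$$

*Proof.* We first describe the algebras.

*Families I and II* are the algebras of the complete bipartite graph $K_{p,q}$ and the complete graph $K_m$. There is a basis vector $x_a$ for each vertex a and a central basis vector $z_e$ for each edge e. The nonzero brackets are $[x_a,x_b]=\pm z_e$ for e={a,b}. In family I the vertices are the roots $\varepsilon_i-\varepsilon_{p+1}$ and $\varepsilon_{p+1}-\varepsilon_j$ with i<p+1<j. In family II they are the roots $\varepsilon_i$.

*Family III* is x(V)⊕y(V)⊕S²V, where x(V) and y(V) are copies of an m-dimensional space V. The nonzero brackets are [x(u),y(v)]=uv. The three summands have roots $\varepsilon_i-\varepsilon_{m+1}$, $\varepsilon_i+\varepsilon_{m+1}$ and $\varepsilon_i+\varepsilon_j$, with i,j≤m.

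*Family IV* is obtained from family III by adding a root vector t for $2\varepsilon_{m+1}$, with the additional brackets [t,x(u)]=y(u). Here 𝔤₁=x(V)⊕Kt and [𝔫,𝔫]=y(V)⊕S²V.

*Family V* has basis x₁, x₂, y=[x₁,x₂], z₁=[x₁,y], z₂=[x₂,y], with z₁ and z₂ central.

The pairs (dim[𝔫,𝔫], dim 𝔤₁) for the five families are

$$(pq,\ p+q),\quad \left(\tbinom m2,\ m\right),\quad \left(\tbinom{m+1}2,\ 2m\right),\quad \left(\tbinom{m+1}2+m,\ m+1\right),\quad (3,\ 2).$$

This gives the second equality of the proposition.

Let ρ(ω) be the rank of the map [𝔫,𝔫]→𝔫\* given by x↦ω(x,·). For the first equality we must show that

$$\max_{\omega\in Z^2(\mathfrak n)}\rho(\omega)=\min\big(\dim[\mathfrak n,\mathfrak n],\ \dim\mathfrak g_1\big). \tag{3}$$

**The inequality ≤ in (3).** It suffices to show that [𝔫,𝔫] is isotropic for every closed ω. By (1), the centre is orthogonal to [𝔫,𝔫]. This settles families I–III, where [𝔫,𝔫] is central. It also settles family V, where the centre has codimension one in [𝔫,𝔫].

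In family IV, apply (1) to t, x(u), y(v). This gives

$$\omega(y(u),y(v))+\omega(uv,t)=0 .$$

The first term is skew in u,v and the second is symmetric, so both vanish. Since S²V is central, [𝔫,𝔫] is isotropic.

**Forms attaining the bound.** Stars denote dual basis vectors.

*Families I and II.* We use the matching construction of Pouseele and Tirao [PT]. For e={a,b} we have $dz_e^*=\pm x_a^*\wedge x_b^*$, so $z_e^*\wedge x_a^*$ is closed.

Choose a spanning tree of the graph. If some edge is not in the tree, fix one such edge, take one of its endpoints as the root, and assign the edge to that root. Otherwise choose any root. Assign each edge of the tree to its endpoint farther from the root.

We have assigned min(#edges, #vertices) edges to distinct endpoints. The sum of the corresponding forms $z_e^*\wedge x_a^*$ attains (3).

*Family III.* Let f and g be cubic forms on V, in coordinates s₁,…,sₘ. Let ω vanish on 𝔤₁×𝔤₁ and on 𝔤₂×𝔤₂, and put

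$$\omega(uv,x(w))=\partial_u\partial_v\partial_wf,\qquad \omega(uv,y(w))=\partial_u\partial_v\partial_wg .$$

The only nontrivial instances of (1) are the triples (x(u),x(w),y(v)) and (y(u),y(w),x(v)). They hold because third derivatives are symmetric. The rank ρ(ω) is the dimension of the span of the first partial derivatives of f and g.

Take $f=\sum s_i^3$, whose partials span the squares $s_i^2$. For m=1 this gives ρ=1. For m=2, take $g=s_1^2s_2$, which gives ρ=3.

For m≥3, take $g=\sum_{i<j<l}s_is_js_l$. For scalars aᵢ with sum a,

$$\sum_i a_i\,\partial_ig=\sum_{j<l}(a-a_j-a_l)\,s_js_l .$$

If this vanishes, then all the aᵢ are equal and (m−2)aᵢ=0, so all the aᵢ vanish. The partials of g are therefore independent, and they involve no squares. Hence ρ=2m. In all three cases (3) is attained.

*Family IV.* Let v₁,…,vₘ be a basis of V. Put xᵢ=x(vᵢ), yᵢ=y(vᵢ) and $z_{ij}=v_iv_j$ for i≤j. Then $dz_{ii}^*=\pm x_i^*\wedge y_i^*$ and $dy_1^*=\pm t^*\wedge x_1^*$, while $x_i^*$ and $t^*$ are closed. So

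$$\omega=y_1^*\wedge t^*+\sum_{i=1}^m z_{ii}^*\wedge x_i^*$$

is closed, and ρ(ω)=m+1.

*Family V.* We have $dz_i^*=\pm x_i^*\wedge y^*$. So $z_1^*\wedge x_1^*+z_2^*\wedge x_2^*$ is closed, and it has ρ=2. ∎

## 6. Proof of Theorem A

The nilradical of a marked diagram is the direct sum of the nilradicals of its components. Both κ and ν are additive over components. By Proposition 3, a reduction step from a diagram Σ to a diagram Σ′ therefore lowers κ by exactly

$$1+\nu(\Sigma\setminus S)-\nu(\Sigma'\setminus S).$$

The sum of these numbers over the r steps is $r+\nu(\Pi\setminus S)-\nu(\Pi_*\setminus S)$.

A component of $\Pi_*$ of depth at most 1 has an abelian nilradical, so it has κ=0. A special component has κ=c by Proposition 4. This proves (2). The rank formula follows from Lemma 1(b) and (c), since $\kappa(K^m)=0$. ∎

**Example: Borel subalgebras.** Here S=Π. The only special diagrams with every node marked are A₂ and C₂, and both have c=0. So κ=r:

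| Type | $A_\ell,\ B_\ell,\ D_\ell$ | $C_\ell$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|
| κ | ⌊(ℓ−1)/2⌋ | ℓ−2 | 3 | 3 | 4 | 2 | 1 |

For instance, on the 120-dimensional Borel nilradical of E₈ the maximal rank of a closed 2-form is 116. By Joseph's formula, exact forms reach only 112.

**Example: type A.** Describe a parabolic subalgebra by its block sizes. A step lowers the first and last sizes by one and discards zeros. The process stops when at most two blocks remain or the sizes are (p,1,q).

Thus (4,1,2,1) reduces in one step to (3,1,2), and κ=1+7−4+1=5. This nilradical has dimension 21, so its maximal rank is 16.

## 7. Proof of Theorem B

Each reduction step contributes at least 1 to (2). So κ(𝔫)=0 exactly when every component of (Π,S) is terminal with c=0. The special diagrams with c=0 are:

- family I with min(p,q)=1 or p=q=2;
- family II with m=3;
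- family III with m≤3;
- family IV with m=1.

These are the diagrams listed in case 2. It remains to decide which real simple algebras have parabolic subalgebras with these diagrams.

For a split algebra every marking occurs. For a complex simple algebra regarded as real, every marking also occurs, and the marked diagram of the complexification consists of two copies of it. This gives case 2. A compact algebra has no proper parabolic subalgebra, so it falls under case 1.

For the other real forms we use the standard description of real parabolic subalgebras [ČS, §3.2.9]. A marking occurs exactly when it consists of white nodes of the Satake diagram and is stable under its arrows. Only types A, B and C need to be examined.

- **𝔰𝔩(n,ℍ).** The odd-numbered nodes are black, so no two white nodes are adjacent. No listed marking occurs.
- **𝔰𝔲(p,q), with 1≤p≤q and p+q=ℓ+1.** The node αᵢ is white exactly when i≤p or i≥q. The arrows exchange the white nodes $\alpha_i$ and $\alpha_{\ell+1-i}$. The only symmetric listed markings are {α₁,α₂} in A₂ and {α₂,α₃} in A₄. They are white exactly for 𝔰𝔲(1,2) and 𝔰𝔲(2,3), respectively.
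- **𝔰𝔬(p,7−p), with p=1,2.** The node α₃ is black. No listed marking occurs.
- **𝔰𝔭(p,q), with 1≤p≤q.** The white nodes are $\alpha_2,\alpha_4,\dots,\alpha_{2p}$. The only listed marking of type C without an odd-numbered node is {α₂} in C₃. It occurs for 𝔰𝔭(1,2).

This gives cases 3 and 4.

Finally, by Lemma 1, 𝔫⊕𝔞 is symplectic exactly when its dimension is even and κ(𝔫)=κ(𝔞)=0. By the same lemma, κ(𝔞)=0 exactly when 𝔞 or ℝ⊕𝔞 is symplectic. ∎

**Remark.** Case (7) of [CB, Theorem 4.7], in the arXiv version, is D₄ with S={α₃,α₄}. That theorem is stated as a necessary condition, but its proof also asserts that ℝ⊕𝔫 is symplectic in this case. Formula (2) gives κ=1+3−1=3, so it is not.

Here is a direct check. The algebra is x(V)⊕y(V)⊕Λ²V, with dim V=3 and [x(u),y(v)]=u∧v. For closed ω, the tensor ω(u∧v,x(w)) is skew in u,v, and by (1) it is symmetric in u,w. Such a tensor is zero. The same holds with y in place of x. Since Λ²V is also orthogonal to the centre, it lies in the kernel of every closed 2-form on ℝ⊕𝔫.

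## 8. Proofs of the corollaries

**Proof of Corollary C.** If κ(𝔫)=0, then 𝔫 or ℝ⊕𝔫 is symplectic. So X or X×S¹ carries an invariant symplectic form.

Conversely, suppose κ(𝔫)>0. Let M be a closed manifold, which we may take connected, with dim(X×M)=2d. By Nomizu's theorem [N], the inclusion of invariant forms induces an isomorphism $H^*(\mathfrak n)\cong H^*(X;\mathbb R)$. So any class u∈H²(X×M;ℝ) has the form

$$u=[\omega]\otimes1+\sum_i[\lambda_i]\otimes b_i+1\otimes b,$$

where ω∈Z²(𝔫) and the λᵢ are closed 1-forms on 𝔫.

Choose a nonzero x∈ker ω∩[𝔫,𝔫]. Contraction with x kills ω and every λᵢ, and hence every product of these forms. A form of top degree on 𝔫 that is killed by this contraction is zero. Therefore $u^d=0$, and u is not the class of a symplectic form. ∎

**Proof of Corollary D.** The restriction of a symplectic form to a subalgebra of codimension j has kernel of dimension at most j. So a symplectic Lie algebra containing 𝔫 has dimension at least dim 𝔫+δ(𝔫).

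For the converse we truncate the cascade construction of Frobenius subalgebras (compare [J, P1]). We show by induction on r that there is a subalgebra 𝔣 with

$$\mathfrak n\subset\mathfrak f\subset\mathfrak g,\qquad \dim\mathfrak f=\dim\mathfrak n+\kappa(\mathfrak n),\qquad\kappa(\mathfrak f)=0 .$$

By Lemma 1(b) we may assume that 𝔤 is simple. If its diagram is terminal, then κ(𝔫)=0 by hypothesis, and we take 𝔣=𝔫.

Otherwise use the notation of §4. Let 𝔤′ be the semisimple subalgebra with base Π′, and let 𝔣′⊂𝔤′ be the subalgebra given by induction for 𝔫′. Put

$$\mathfrak e=K\theta^\vee\oplus Ke_\theta\oplus\operatorname{span}\{e_\gamma:\gamma\in H\}.$$

The algebra 𝔤′ commutes with the first two summands and preserves the third. So 𝔣=𝔢⋊𝔣′ is a subalgebra containing 𝔫. By fact (iv) and Proposition 3, the codimension of 𝔫 in 𝔣 is dim 𝔷+κ(𝔫′)=κ(𝔫).

The coefficient of $e_\theta$ in [x,y] defines an exact form on 𝔣 whose kernel is 𝔣′. Add to it the pullback of a form ω′ attaining κ(𝔣′)=0. The sum has kernel ker ω′⊂𝔣′. This kernel meets [𝔣,𝔣] trivially, because 𝔣′∩[𝔣,𝔣]=[𝔣′,𝔣′]. So κ(𝔣)=0, which completes the induction.

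Now $\mathfrak f\oplus K^{\delta(\mathfrak n)-\kappa(\mathfrak n)}$ has κ=0 and even dimension dim 𝔫+δ(𝔫). It is symplectic by Lemma 1(c).

The condition on c was checked for Borel subalgebras in §6. Starting from type D, E₇ or E₈, the components that can appear have type E₈, E₇, $D_m$ (m≥4), A₃ or A₁. Among these only A₃ has special markings, and they have c=0. ∎
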